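\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1in]{geometry}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\fh}{\hat{\bm f}}
\newcommand{\ds}{\bm\delta^*}
\newcommand{\Qt}{\widetilde{\bm Q}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\begin{document}

\title[Directed Links and General Costs]{Discord and Harmony with Directed Links and General Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agents in a network want their actions to be near those of their neighbors and near their own ideal points. A planner pays to move the ideal points so as to raise or lower welfare. For symmetric networks and quadratic costs, Galeotti, Golub, Goyal, and Rao (2021) proved that the planner's emphasis on a principal component increases with the local disagreement that the component carries. We extend their theorem to all directed networks and all smooth, strongly convex costs, at every budget and every status quo. An optimal intervention puts no more weight on global components than the status quo does, up to two explicit error terms that depend on neither the size nor the degrees of the network. The first is $(K-1)/(K+1)$, where $K$ is the condition number of the cost, and this constant is best possible. The second accounts for one-way links; under quadratic costs it is optimal up to an absolute factor at the global end of the spectrum, for every strength of the coordination motive. We also compute a benevolent planner's worst-case departure from the original ordering for each convex budget set. It vanishes only for Euclidean balls.
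\end{abstract}

\maketitle

\section{Introduction}

Suppose each member of a group must choose a position, and dislikes being far either from her own \emph{favorite action} or from the positions of the people she pays attention to. An outsider who can shift favorite actions can make the group better or worse off. A manager may try to make colleagues' preferred tools more compatible, and a propagandist may try to set acquaintances against each other. Which shifts does such a planner choose?

\citet*{GGGR21}, henceforth GGGR, answer this question using the principal components of the network. These run from \emph{global} patterns, which vary slowly across links, to \emph{local} ones, which set neighbors apart. Their main theorem says that an optimal intervention is the status quo rescaled component by component, with larger multipliers on the more local components. The theorem requires attention to be reciprocal and the cost of an intervention to be its squared Euclidean length. They treat other costs as the budget tends to zero, where those costs become quadratic.

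Both requirements exclude natural cases. Attention is often one-way, and a few agents may receive most of it. The cost of moving someone a long way need not be predictable from the cost of moving her a little. Once either requirement is dropped, the principal components of the network no longer diagonalize the planner's problem. We ask how much of the conclusion remains.

Theorem \ref{thm:char} removes both requirements. If the curvature of the cost varies by a factor of at most $K$ over the budget set, then every optimal intervention lies within the angle $\arcsin\frac{K-1}{K+1}$ of one with monotone multipliers. For a benevolent planner these multipliers apply to the eigenvectors of the welfare function. For an adversary they apply to the eigenvectors of a quadratic form within a factor $2K-1$ of it. The theorem of GGGR is the case of a symmetric network and $K=1$.

In a directed network, it is not evident that the eigenvectors of the welfare function have anything to do with local and global disagreement. Theorem \ref{thm:local} supplies the connection. It is stated in terms of the undirected network obtained by forgetting who listens to whom, and it bounds the global share of any optimal intervention by that of the status quo plus two explicit errors. The bound is uniform over all networks, including those with arbitrarily influential agents.

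Neither error can be dispensed with. The constant $\frac{K-1}{K+1}$ is optimal, and a benevolent planner always follows the exact ordering of GGGR only if her budget set is a Euclidean ball (Proposition \ref{prop:cost}). The error due to directed links is matched by examples up to an absolute factor (Proposition \ref{prop:directed}). We also identify a threshold on the attention an agent receives, beyond which an adversary may choose to make neighbors' favorite actions almost perfectly correlated (Proposition \ref{prop:threshold}).

\subsection{Related work}

The model and the question come from GGGR, and the principal component method from \citet*{GGG20}. The latter paper studies investment games. Its supplement covers general smooth costs at small budgets, and it handles non-symmetric networks through a singular value decomposition. The case $K=1$ of Theorem \ref{thm:char} is the analogous diagonalization for coordination games. What we add is the treatment of $K>1$ at arbitrary budgets, the translation back to local and global structure, and the lower bounds. \citet{DS26} go beyond quadratic functional forms in a different problem, in which a planner subsidizes actions and links. \citet*{GKT20}, \citet{CR20}, and \citet*{TNG23} study adversaries who maximize disagreement or polarization in undirected networks, under Euclidean and other constraints.

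Welfare in the directed version of the game has been studied through the price of anarchy. \citet*{BKO11} show that it is unbounded on stars and trees. \citet*{CCL16} bound it under a condition on attention which is the one in Proposition \ref{prop:threshold}(1). Our layered example is adapted from the trees in these two papers. Lemma \ref{lem:compare} below shows that a suitable transform of equilibrium welfare is nevertheless comparable to an undirected quantity on \emph{every} network.

We also draw on ideas from matrix analysis. The angle $\arcsin\frac{K-1}{K+1}$ is that of the Kantorovich--Wielandt inequalities \citep[Section 7.4]{HJ13}. Our bound on the adversary's shadow price extends the optimality condition for trust-region problems \citep{MS83}. Lemma \ref{lem:transfer} combines the triangular interpolation of \citet{Lance69} with an argument modeled on relative perturbation bounds for eigenspaces \citep{Li98}. We prove the versions we need.

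\section{Model, Welfare, and Definitions}

\subsection{The game}

There are $n\ge3$ agents. Agent $i$ has a favorite action $f_i\in\R$, chooses $a_i\in\R$, and receives
$$V_i(\bm a)=-\beta\sum_j g_{ij}(a_i-a_j)^2-(1-\beta)(a_i-f_i)^2,$$
where $\beta\in(0,1)$. Welfare is $V=\sum_iV_i$.

\begin{assumption}\label{as:network}
The matrix $\bm G=(g_{ij})$ is nonnegative and row-stochastic, and the network is connected when directions are ignored.\footnote{Diagonal entries are allowed. Hence the game of \citet*{BKO11} with arbitrary weights $w_{ij}\ge0$ is included: take $\beta$ close enough to $1$, set $g_{ij}=w_{ij}(1-\beta)/\beta$ for $j\neq i$, and put the rest of each row on the diagonal.}
\end{assumption}

The \emph{attention received} by $j$ is $d_j=\sum_ig_{ij}$, and $\bm D=\operatorname{diag}(d_j)$. The \emph{local disagreement} in a profile $\bm z$ is
$$\EE(\bm z)=\sum_{i,j}g_{ij}(z_i-z_j)^2=\la\bm z,\bm S\bm z\ra,\qquad \bm S=\bm I+\bm D-\bm G-\bm G^\tr.$$
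Thus $\bm S$ is the Laplacian of the undirected network with weights $g_{ij}+g_{ji}$. Norms are Euclidean, $\preceq$ is the positive semidefinite order, and
$$\kappa=\frac{\beta}{1-\beta},\qquad \xi=1+2\kappa=\frac{1+\beta}{1-\beta}.$$

\subsection{Equilibrium welfare: Two formulas}

The unique Nash equilibrium solves $(\bm I-\beta\bm G)\bm a=(1-\beta)\bm f$, or equivalently $\bm f-\bm a=\kappa(\bm I-\bm G)\bm a$. This is a linear bijection between $\bm f$ and $\bm a$. We write equilibrium welfare as $-(1-\beta)\la\bm f,\bm Q\bm f\ra$, with $\bm Q$ symmetric.

\begin{fact}
If $\bm a$ is the equilibrium for $\bm f$, then
\begin{align}
\la\bm f,\bm Q\bm f\ra&=\kappa\,\EE(\bm a)+\|\bm f-\bm a\|^2\label{eq:Q1}\\
&=\|\bm f\|^2-\sum_j\frac{1-\beta d_j}{1-\beta}\,a_j^2.\label{eq:Q2}
\end{align}
\end{fact}
\begin{proof}
The first line is the definition. For the second, consider the lottery that pays $a_j$ with probability $\beta g_{ij}$ and $f_i$ with probability $1-\beta$. Its mean is $a_i$, so $-V_i$ is its variance, $\beta\sum_jg_{ij}a_j^2+(1-\beta)f_i^2-a_i^2$. Sum over $i$.
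\end{proof}

For symmetric $\bm G$, (\ref{eq:Q2}) is the conservation law of \citet*{CLD18}. By (\ref{eq:Q1}), both $\bm S$ and $\bm Q$ annihilate constant vectors and are positive definite on $\HH=\{\bm z:\sum_iz_i=0\}$. Their inverses are always taken on $\HH$.

\subsection{The planner}

A common shift of all favorite actions leaves welfare unchanged. We therefore take the status quo $\fh$ and the intervention $\bm\delta$ to lie in $\HH$.\footnote{A cost $c_0$ on $\R^n$ induces the cost $c(\bm\delta)=\min_hc_0(\bm\delta+h\bm 1)$ on $\HH$. Uniform upper and lower bounds on the Hessian of $c_0$ are inherited by $c$, whose Hessian is a Schur complement.} Given a budget $C>0$, the planner solves
\begin{equation}\label{eq:planner}
\max_{\bm\delta\in\BB}\ -\gamma\,\la\fh+\bm\delta,\bm Q(\fh+\bm\delta)\ra,\qquad \BB=\{\bm\delta\in\HH:c(\bm\delta)\le C\}.
\end{equation}
She is benevolent if $\gamma=1$ and malevolent if $\gamma=-1$. Like GGGR, we set aside the trivial case in which a benevolent planner can afford full consensus: if $\gamma=1$, then $-\fh\notin\BB$.

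\begin{assumption}\label{as:cost}
The cost $c$ is convex and twice continuously differentiable, $c(\bm 0)=0$, $\nabla c(\bm 0)=\bm 0$, and the Hessian of $c$ is positive definite on $\BB$.
\end{assumption}

Then $\BB$ is compact. After rescaling $c$ and $C$, there is a \emph{condition number} $K\ge1$ with
\begin{equation}\label{eq:K}
2\bm I\preceq\nabla^2c\preceq2K\bm I\quad\text{on }\BB.
\end{equation}
The cost $\|\bm\delta\|^2$ has $K=1$. We do not require $c$ to be separable or invariant under permutations of the agents. If it is invariant, its Hessian at $\bm 0$ is a multiple of the identity on $\HH$, so one can take $K\to1$ as $C\to0$. This is the small-budget regime of GGGR.

\subsection{Principal components and global shares}

Let $\bm u^2,\dots,\bm u^n$ be an orthonormal basis of $\HH$ consisting of eigenvectors of $\bm S$, with eigenvalues $0<s_2\le\dots\le s_n$. These are the \emph{principal components}. Since $s_\ell=\EE(\bm u^\ell)$, they are listed from global to local. The eigenvalues of $\bm Q$ on $\HH$ are $q_2\le\dots\le q_n$.

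If $\bm G$ is symmetric, with eigenvalues $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_n$, these are the components used by GGGR. In that case $s_\ell=2(1-\lambda_\ell)$, and (\ref{eq:Q2}) gives
\begin{equation}\label{eq:sym}
\bm Q\bm u^\ell=q_\ell\bm u^\ell,\qquad q_\ell=1-\frac{(1-\beta)^2}{(1-\beta\lambda_\ell)^2},
\end{equation}
which is strictly decreasing in $\lambda_\ell$.

\begin{definition}
Let $\rho(\bm y,\bm z)=\la\bm y,\bm z\ra/(\|\bm y\|\|\bm z\|)$ denote cosine similarity. The \emph{global share} of a nonzero $\bm z\in\HH$ at level $s$ is
$$F_{\bm z}(s)=\Big(\sum_{\ell:\,s_\ell\le s}\rho(\bm z,\bm u^\ell)^2\Big)^{1/2}.$$
\end{definition}

\section{A Simple Planner Problem and a Threshold for Attention}

We first show what one-way links can change. Let an adversary start from consensus and choose a unit vector $\bm f$ to maximize $\la\bm f,\bm Q\bm f\ra$. Up to the factor $1/n$, the quantity $\la\bm f,\bm G\bm f\ra$ is what GGGR call the covariance of neighbors. In a symmetric network with zero diagonal, the adversary makes it equal to $\lambda_n<0$.

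\begin{proposition}\label{prop:threshold}
Consider networks with zero diagonal in which $d_j\le d$ for all $j$.
\begin{enumerate}
\item If $\beta d<1$, every optimal $\bm f$ satisfies $\la\bm f,\bm G\bm f\ra\le\beta d/2<1/2$.
\item If $\beta d>1$, there are $r>1$ and a sequence of such networks along which all optimal $\bm f$ satisfy
$$\la\bm f,\bm G\bm f\ra\to\sqrt r\qquad\text{and}\qquad\sum_{i,j}g_{ij}(f_j-\sqrt r f_i)^2\to0.$$
\end{enumerate}
\end{proposition}

\begin{proof}
Jensen's inequality gives $\|\bm G\|^2\le\max_jd_j$.

(1) We may assume $d=\max_jd_j$. By (\ref{eq:Q2}), $\bm I-\bm Q$ is positive definite on $\R^n$, and its inverse is a positive multiple of
$$\bm M=(\bm I-\beta\bm G)(\bm I-\beta\bm D)^{-1}(\bm I-\beta\bm G)^\tr.$$
An optimal $\bm f$ is therefore a top eigenvector of $\bm M$. If $d_j=d$, then $M_{jj}\ge1/(1-\beta d)$, because $g_{jj}=0$. Hence
$$\frac1{1-\beta d}\le\la\bm f,\bm M\bm f\ra\le\frac{\|\bm f-\beta\bm G^\tr\bm f\|^2}{1-\beta d}.$$
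Expanding the square gives $2\la\bm f,\bm G\bm f\ra\le\beta\|\bm G^\tr\bm f\|^2\le\beta d$.

(2) Fix a rational $r$ with $1/\beta<r<\min\{d,1/\beta^2\}$. Take layers $0,\dots,h$ whose sizes satisfy $n_i=rn_{i+1}$. Each agent in layer $i<h$ spreads her attention evenly over layer $i+1$, and each agent in layer $h$ spreads hers evenly over layer $0$. Attention received is $r^{-h}$ in layer $0$ and $r$ elsewhere. By (\ref{eq:Q2}),
$$\la\bm f,\bm Q\bm f\ra\le\|\bm f\|^2+\frac{\beta r-1}{1-\beta}\|\bm a\|^2,$$
with equality when $\bm a$ vanishes on layer $0$.

Consider the action profile equal to $0$ on layer $0$ and to $n_i^{-1/2}$ on each layer $i\ge1$. It has $\|\bm a\|^2=h$ and $\|\bm G\bm a-\sqrt r\bm a\|^2=2r$. For the corresponding $\bm f$, therefore, $\|\bm a\|/\|\bm f\|\to(1-\beta)/(1-\beta\sqrt r)$ as $h\to\infty$. Since $\beta r>1$, the equilibrium $\bm a$ of an optimal unit vector $\bm f$ has norm at least this limit minus $o(1)$. It follows that
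$$1-\beta\frac{\la\bm a,\bm G\bm a\ra}{\|\bm a\|^2}\le\frac{\|(\bm I-\beta\bm G)\bm a\|}{\|\bm a\|}=\frac{1-\beta}{\|\bm a\|}\le1-\beta\sqrt r+o(1).$$
Together with $\|\bm G\|\le\sqrt r<1/\beta$, which also keeps $\|\bm a\|$ bounded, this forces $\|\bm G\bm a-\sqrt r\bm a\|\to0$. Multiplying by $\bm I-\beta\bm G$ gives $\|\bm G\bm f-\sqrt r\bm f\|\to0$, and hence the first limit. The sum in the second limit is at most $2r-2\sqrt r\la\bm f,\bm G\bm f\ra$.
\end{proof}

\subsection{Interpretation}

Formula (\ref{eq:Q2}) explains the threshold. While $\beta d_j<1$, an adversary with $\|\bm f\|$ fixed wants $a_j$ to be small. She favors disagreements that agents will have to give up in equilibrium. Once $\beta d_j>1$, the sign changes, and she gains from making $j$ act extremely. One way to do so is to make the agents whom $j$ follows more extreme in the same direction.

In part (2), $\EE(\bm f)\to(\sqrt r-1)^2$. This is small when $\beta$ is near $1$, but it does not vanish as the network grows. The next section shows that a limit of this kind on global interventions holds in all networks.

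\section{Generalizations: Arbitrary Networks, Costs, and Budgets}

We now turn to problem (\ref{eq:planner}), under Assumptions \ref{as:network} and \ref{as:cost}.

\subsection{Monotone multipliers}

\begin{theorem}[Optimal Interventions with General Costs]\label{thm:char}
Let $\ds$ be any optimal intervention. There are a nonzero $\bm y\in\HH$, a number $\nu>0$, and a positive definite operator $\Qt$ on $\HH$, with orthonormal eigenvectors $\bm v^2,\dots,\bm v^n$ and eigenvalues $\tilde q_2\le\dots\le\tilde q_n$, such that:
\begin{enumerate}
\item The angle between $\ds$ and $\bm y$ is at most $\arcsin\frac{K-1}{K+1}$.
\item For every $\ell$, we have $\nu/\tilde q_\ell+\gamma\ge0$ and
$$|\la\fh,\bm v^\ell\ra|=\Big(\frac\nu{\tilde q_\ell}+\gamma\Big)|\la\bm y,\bm v^\ell\ra|.$$
\item If $\gamma=1$, then $\Qt=\bm Q$. If $\gamma=-1$, then $\bm Q/(2K-1)\preceq\Qt\preceq\bm Q$.
\end{enumerate}
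\end{theorem}

When no $\la\fh,\bm v^\ell\ra$ vanishes, part (2) says that $\rho(\bm y,\bm v^\ell)=m_\ell\,\rho(\fh,\bm v^\ell)$, where $|m_\ell|$ is proportional to $\tilde q_\ell/(\nu+\gamma\tilde q_\ell)$ and so increases with $\tilde q_\ell$. If $K=1$, then $\bm y$ is a multiple of $\ds$ and $\Qt=\bm Q$. If in addition $\bm G$ is symmetric, (\ref{eq:sym}) turns this into Theorem 1 of GGGR.

\begin{proof}
Let $\bm f^*=\fh+\ds$ and $\bm p=\frac12\nabla c(\ds)$. For either planner $\bm f^*\ne\bm 0$, so the gradient of the objective is nonzero at $\ds$ and the budget binds. We have $\bm p=\bm A\ds\neq\bm 0$, where
$$\bm A=\frac12\int_0^1\nabla^2c(\tau\ds)\,d\tau,\qquad\bm I\preceq\bm A\preceq K\bm I.$$
The Lagrange condition is
\begin{equation}\label{eq:foc}
\bm Q\bm f^*=-\gamma\mu\,\bm p\quad\text{for some }\mu>0.
\end{equation}
The angle $\theta$ between $\ds$ and $\bm p$ is acute, and
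$\sin\theta\le\big\|\bm I-\frac2{K+1}\bm A\big\|\le\frac{K-1}{K+1}$.

\emph{The benevolent planner.} Choose $\nu>0$ so that $(\mu/\nu)\bm p$ is the orthogonal projection of $\ds$ on $\bm p$. Put $\bm y=-(\bm Q+\nu\bm I)^{-1}\bm Q\fh$, which satisfies (2) with $\Qt=\bm Q$. By (\ref{eq:foc}),
$$(\bm Q+\nu\bm I)(\ds-\bm y)=\nu\ds-\mu\bm p.$$
Since $\bm Q\succeq0$, we obtain
\begin{equation}\label{eq:forward}
\|\ds-\bm y\|\le\|\ds-(\mu/\nu)\bm p\|=\|\ds\|\sin\theta,
\end{equation}
and (1) follows.

\emph{The malevolent planner.} We first use global optimality to show that
\begin{equation}\label{eq:shadow}
\bm Q\preceq\mu K\bm I.
\end{equation}
Let $\bm w\in\HH$ satisfy $\la\bm p,\bm w\ra<0$. The ray from $\ds$ in direction $\bm w$ enters $\BB$ and meets its boundary again at $\ds+\tau\bm w$, for some $\tau>0$. Taylor's formula with (\ref{eq:K}), and the optimality of $\ds$, give respectively
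$$0\le2\tau\la\bm p,\bm w\ra+K\tau^2\|\bm w\|^2,\qquad 2\tau\mu\la\bm p,\bm w\ra+\tau^2\la\bm w,\bm Q\bm w\ra\le0.$$
Hence $\la\bm w,\bm Q\bm w\ra\le\mu K\|\bm w\|^2$. This extends to all $\bm w$ by a change of sign and continuity, proving (\ref{eq:shadow}).

Let $\bm R=\mu\bm Q^{-1}$, so that $\bm R\succeq\bm I/K$, and let $\bm T=\bm R-\bm A^{-1}$. Then (\ref{eq:foc}) reads $\fh=\bm T\bm p$. The symmetric operator $\bm T$ may have negative eigenvalues, so we pass to its absolute value $|\bm T|=(\bm T^2)^{1/2}$. Define
$$\bm y=\bm p,\qquad\nu=\mu,\qquad\Qt=\mu(\bm I+|\bm T|)^{-1},$$
and choose the $\bm v^\ell$ to be eigenvectors of $\bm T$. Part (1) holds by the bound on $\theta$. Part (2) holds because $|\bm T|=\nu\Qt^{-1}-\bm I$. Part (3) is equivalent to
$$\bm R\preceq\bm I+|\bm T|\preceq(2K-1)\bm R.$$
The left inequality follows from $|\bm T|\succeq\bm T$ and $\bm A^{-1}\preceq\bm I$.

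For the right inequality, put $b=1-1/K$ and $\bm B=\bm A^{-1}-\bm I/K$. Then $0\preceq\bm B\preceq b\bm I$ and $-\bm T\preceq\bm B$. Let $\bm P$ be the spectral projection of $\bm T$ for its negative eigenvalues. Writing $\bm x_1=\bm P\bm x$ and $\bm x_2=\bm x-\bm x_1$, we have
$$\la\bm x,(\bm B+b\bm I-2\bm P\bm B\bm P)\bm x\ra=\la\bm x_1-\bm x_2,(b\bm I-\bm B)(\bm x_1-\bm x_2)\ra+2\la\bm x_2,\bm B\bm x_2\ra\ge0.$$
Therefore
$$|\bm T|=\bm T-2\bm P\bm T\bm P\preceq\bm T+2\bm P\bm B\bm P\preceq\bm T+\bm B+b\bm I=\bm R+(2b-1)\bm I.$$
Finally, $\bm R+2b\bm I\preceq(1+2bK)\bm R=(2K-1)\bm R$.
\end{proof}

\subsection{Local and global components in every network}

For symmetric $\bm G$ and $K=1$, monotone multipliers imply $F_{\ds}(s)\le F_{\fh}(s)$ for all $s$. In words, the intervention is less global than the status quo. Our second theorem extends this inequality to the general problem.

\begin{theorem}[Global Shares of Optimal Interventions]\label{thm:local}
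Let $\fh\ne\bm 0$ and let $\ds$ be any optimal intervention. Put $\chi=\xi$ if $\gamma=1$, and $\chi=(2K-1)\xi$ if $\gamma=-1$. Then, for all $0<s<t$,
\begin{equation}\label{eq:main}
F_{\ds}(s)\ \le\ F_{\fh}(t)+\frac{K-1}{K+1}+\frac{\chi-1}{\sqrt\chi}\cdot\frac{\sqrt{st(1+\xi s)(1+\xi t)}}{t-s}.
\end{equation}
\end{theorem}

For fixed $t$, the last term is $O(\sqrt s)$ as $s\to0$, uniformly over networks. The proof rests on two lemmas. The first compares welfare with local disagreement, by way of the inverses of $\bm Q$ and $\bm S$.

\begin{lemma}\label{lem:compare}
On $\HH$,
$$\frac1\xi\,(\bm S^{-1}+\xi\bm I)\ \preceq\ \kappa\bm Q^{-1}+(1+\kappa)\bm I\ \preceq\ \bm S^{-1}+\xi\bm I.$$
\end{lemma}

\begin{proof}
Fix a unit vector $\bm z\in\HH$, and let $\alpha_S=\la\bm z,\bm S^{-1}\bm z\ra^{1/2}$ and $\alpha_Q=\la\bm z,\bm Q^{-1}\bm z\ra^{1/2}$. These are the smallest constants for which $\la\bm z,\bm a\ra\le\alpha_S\,\EE(\bm a)^{1/2}$ and $\la\bm z,\bm f\ra\le\alpha_Q\la\bm f,\bm Q\bm f\ra^{1/2}$ hold on all of $\R^n$.

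Let $\bm a$ be the equilibrium for $\bm f$. By (\ref{eq:Q1}) and Cauchy--Schwarz,
$$\la\bm z,\bm f\ra\le\alpha_S\,\EE(\bm a)^{1/2}+\|\bm f-\bm a\|\le(\alpha_S^2/\kappa+1)^{1/2}\la\bm f,\bm Q\bm f\ra^{1/2}.$$
Thus $\kappa\alpha_Q^2\le\alpha_S^2+\kappa$, which is the right inequality.

Next, Jensen's inequality applied to each row of $\bm G$ gives
$$\|\bm f-\bm a\|^2=\kappa^2\sum_i\Big(\sum_jg_{ij}(a_i-a_j)\Big)^2\le\kappa^2\EE(\bm a).$$
So $\la\bm f,\bm Q\bm f\ra\le\kappa(1+\kappa)\EE(\bm a)$, and
$$\la\bm z,\bm a\ra\le\la\bm z,\bm f\ra+\|\bm f-\bm a\|\le\big(\alpha_Q\sqrt{\kappa(1+\kappa)}+\kappa\big)\EE(\bm a)^{1/2}.$$
Every $\bm a$ is the equilibrium for some $\bm f$. Hence $\alpha_S\le\alpha_Q\sqrt{\kappa(1+\kappa)}+\kappa$, and Cauchy--Schwarz gives $\alpha_S^2\le(1+2\kappa)(\kappa\alpha_Q^2+\kappa)$. This is the left inequality.
\end{proof}

The second lemma says that stochastic dominance in the eigenbasis of one operator passes, approximately, to any comparable operator.

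\begin{lemma}\label{lem:transfer}
Let $\bm X,\bm Y$ be positive definite on $\HH$, with $\bm X\preceq\bm Y\preceq\chi\bm X$. Let $\bm v^2,\dots,\bm v^n$ be an orthonormal eigenbasis of $\bm Y$ with nonincreasing eigenvalues, and let $\bm P_\ell$ project on the span of $\bm v^2,\dots,\bm v^\ell$. Let $\bm\Pi_\tau$ be the spectral projection of $\bm X$ for $[\tau,\infty)$. If unit vectors $\bm y,\bm z$ satisfy $\|\bm P_\ell\bm y\|\le\|\bm P_\ell\bm z\|$ for all $\ell$, then for $\tau>\tau'>0$,
$$\|\bm\Pi_\tau\bm y\|\le\|\bm\Pi_{\tau'}\bm z\|+\frac{\chi-1}{\sqrt\chi}\cdot\frac{\sqrt{\tau\tau'}}{\tau-\tau'}.$$
\end{lemma}

\begin{proof}
Use coordinates in the basis $(\bm v^\ell)$. Let $\mathcal Z$ be the set of lower triangular matrices of norm at most $1$.

\emph{Step 1: Some $\bm Z\in\mathcal Z$ maps $\bm z$ to $\bm y$.} The distribution $(y_i^2)$ stochastically dominates $(z_j^2)$, so they have a coupling $(\pi_{ij})$ supported on $i\ge j$. Set $Z_{ij}=\pi_{ij}/(y_iz_j)$ where $\pi_{ij}>0$, and $Z_{ij}=0$ elsewhere. Then $\bm Z\bm z=\bm y$. Summing over the support of $\pi$,
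$$\la\bm x,\bm Z\bm x'\ra^2\le\Big(\sum\pi_{ij}\frac{x_i^2}{y_i^2}\Big)\Big(\sum\pi_{ij}\frac{(x'_j)^2}{z_j^2}\Big)\le\|\bm x\|^2\|\bm x'\|^2.$$

\emph{Step 2: If $\bm Z\in\mathcal Z$ and $\alpha>0$, then $\bm Z_\alpha:=\bm Y^\alpha\bm Z\bm Y^{-\alpha}\in\mathcal Z$.} Triangularity is preserved. Also $\|\bm P_\ell\bm Z\bm x\|=\|\bm P_\ell\bm Z\bm P_\ell\bm x\|\le\|\bm P_\ell\bm x\|$. Since $\bm Y^{2\alpha}$ is a nonnegative combination of the $\bm P_\ell$, it follows that $\|\bm Y^\alpha\bm Z\bm x\|\le\|\bm Y^\alpha\bm x\|$.

\emph{Step 3: A bound over all of $\mathcal Z$.} Write $\chi^{-1/4}\bm Y^{1/2}\bm X^{-1/2}=e^{\bm H}\bm O$ in polar form, with $\bm O$ orthogonal and $\bm H$ symmetric. The hypothesis gives $\|\bm H\|\le h:=\frac14\log\chi$. For $\bm Z\in\mathcal Z$, define
\begin{align*}
\bm E&=\bm X^{1/2}\bm Z\bm X^{-1/2}-\bm X^{-1/2}\bm Z_1\bm X^{1/2}\\
&=\bm O^\tr\big(e^{-\bm H}\bm Z_{1/2}\,e^{\bm H}-e^{\bm H}\bm Z_{1/2}\,e^{-\bm H}\big)\bm O\\
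&=2\,\bm O^\tr\big(\cosh(\bm H)\bm Z_{1/2}\sinh(\bm H)-\sinh(\bm H)\bm Z_{1/2}\cosh(\bm H)\big)\bm O.
\end{align*}
By Step 2, $\|\bm E\|\le4\cosh h\sinh h=(\chi-1)/\sqrt\chi$. The first line rearranges to
$$\bm Z=\bm X^{-1}\bm Z_1\bm X+\bm X^{-1/2}\bm E\bm X^{1/2}.$$
Let $L=\sup_{\bm Z\in\mathcal Z}\|\bm\Pi_\tau\bm Z(\bm I-\bm\Pi_{\tau'})\|\le1$. Multiply the last identity by $\bm\Pi_\tau$ on the left and by $\bm I-\bm\Pi_{\tau'}$ on the right. Because $\bm Z_1\in\mathcal Z$, we get
$$L\le\frac{\tau'}\tau L+\sqrt{\frac{\tau'}\tau}\cdot\frac{\chi-1}{\sqrt\chi},\qquad\text{that is,}\qquad L\le\frac{\chi-1}{\sqrt\chi}\cdot\frac{\sqrt{\tau\tau'}}{\tau-\tau'}.$$
With $\bm Z$ from Step 1, $\|\bm\Pi_\tau\bm y\|=\|\bm\Pi_\tau\bm Z\bm z\|\le\|\bm\Pi_{\tau'}\bm z\|+L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Take $\bm y$, $\Qt$, and $(\bm v^\ell)$ from Theorem \ref{thm:char}, and set
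$$\bm X=\bm S^{-1}+\xi\bm I,\qquad\bm Y=\xi\big(\kappa\Qt^{-1}+(1+\kappa)\bm I\big).$$
Lemma \ref{lem:compare} and Theorem \ref{thm:char}(3) give $\bm X\preceq\bm Y\preceq\chi\bm X$. The eigenvalues of $\bm Y$ along $\bm v^2,\dots,\bm v^n$ are nonincreasing. By Theorem \ref{thm:char}(2), the squared coordinates of $\fh$ are those of $\bm y$ times a nonincreasing sequence. Hence $\|\bm P_\ell\bm y\|/\|\bm y\|\le\|\bm P_\ell\fh\|/\|\fh\|$ for all $\ell$.

Apply Lemma \ref{lem:transfer} with $\tau=1/s+\xi$ and $\tau'=1/t+\xi$. It bounds $F_{\bm y}(s)$ by $F_{\fh}(t)$ plus the last term of (\ref{eq:main}). Splitting $\ds$ into its parts along and orthogonal to $\bm y$, Theorem \ref{thm:char}(1) gives $F_{\ds}(s)\le F_{\bm y}(s)+\frac{K-1}{K+1}$.
\end{proof}

\subsection{The error terms are needed}

We begin with costs. In the next definition and proposition, networks are symmetric with distinct eigenvalues, as in GGGR.

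\begin{definition}
A vector $\bm y\in\HH$ is \emph{ordered} if $\la\bm y,\bm u^\ell\ra=m_\ell\la\fh,\bm u^\ell\ra$ for some numbers with $|m_2|\le\dots\le|m_n|$. The \emph{defect} of $\ds$ is its distance from the set of ordered vectors, divided by $\|\ds\|$.
\end{definition}

The conclusion of GGGR's theorem implies that the defect is zero. The first part of the next result does not need Assumption \ref{as:cost}, so it covers linear costs and box constraints as well.

\begin{proposition}[Sharpness in the Cost]\label{prop:cost}\leavevmode
\begin{enumerate}
\item Let $\gamma=1$, and let $\BB\subset\HH$ be any compact convex set with $\bm 0$ in its interior. Let $\theta(\BB)$ be the largest angle between a boundary point and an outward normal at that point. The supremum of the defect over networks and status quos, or over networks and generic status quos, equals $\sin\theta(\BB)$. It is zero if and only if $\BB$ is a Euclidean ball centered at $\bm 0$.
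\item The constant in Theorem \ref{thm:char}(1) cannot be lowered, even for costs $\sum_i\phi(\delta_i)$.
\item Fix $K$, either planner, and any network with $s_2\le s<t<s_n$. There are a cost satisfying (\ref{eq:K}), a budget, and a sequence of status quos such that $F_{\ds}(s)=\frac{K-1}{K+1}$ and $F_{\fh}(t)\to0$.
\item For $\gamma=-1$ and any $K>1$, the defect can be arbitrarily close to $1$. Thus one cannot require $\Qt=\bm Q$ for a malevolent planner.
\end{enumerate}
\end{proposition}

\begin{proof}
Any orthonormal basis $\bm u^2,\dots,\bm u^n$ of $\HH$ is the list of principal components of some network. Take $\bm G=\bm 1\bm 1^\tr/n+\sum_{\ell\geq2}\lambda_\ell\bm u^\ell(\bm u^\ell)^\tr$, with $\lambda_2>\dots>\lambda_n$ close to $0$.

(1) At the optimum, $-\bm Q\bm f^*$ is an outward normal of $\BB$. It makes an acute angle with $\ds$ because $\bm 0$ is interior. The derivation of (\ref{eq:forward}) uses nothing more, and the vector $\bm y$ there is ordered. So the defect is at most $\sin\theta(\BB)$.

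Conversely, take a boundary point $\bm\delta$ and a unit normal attaining $\theta(\BB)$. Choose a network in which this normal is $\bm u^n$, and put $\fh=-\bm\delta-\tau\bm u^n$ with $\tau>0$. Then $-\bm Q(\fh+\bm\delta)=\tau q_n\bm u^n$ is an outward normal, so $\bm\delta$ is the unique optimum. Every ordered $\bm y$ satisfies
$$|\la\bm y,\bm u^\ell\ra|\le|\la\bm y,\bm u^n\ra|\cdot\frac{|\la\fh,\bm u^\ell\ra|}{|\la\fh,\bm u^n\ra|},$$
so it makes an angle $O(1/\tau)$ with the line through $\bm u^n$. The defect therefore tends to $\sin\theta(\BB)$ as $\tau\to\infty$. The optimum and the displayed bound are continuous in $\fh$, so generic status quos nearby do as well.

If $\theta(\BB)=0$, the gauge function of $\BB$ has only radial subgradients away from $\bm 0$. It is then constant on the unit sphere, which is connected, and $\BB$ is a ball. The converse is clear.

(2) Choose an even $\phi$ with $\phi(0)=0$ and continuous $\phi''\in[2,2K]$, such that $\phi''=2$ on $[-1,1]$ and $\phi''=2K$ outside $[-2,2]$. Let $\bm\delta=\bm\delta'+\bm\delta''$, where the summands have disjoint supports and each sums to zero, with nonzero entries $\pm1$ and $\pm x$ respectively. Let $C=c(\bm\delta)$. The normal at $\bm\delta$ is $\bm\delta'+k\bm\delta''$, where $k=\phi'(x)/(2x)\to K$ as $x\to\infty$. Choose the sizes of the supports so that $\|\bm\delta'\|^2/\|\bm\delta''\|^2\to K$. The cosine of the angle between $\bm\delta$ and the normal tends to $2\sqrt K/(K+1)$, so its sine tends to $\frac{K-1}{K+1}$. Now apply (1).

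(3) Let $\bm e=(\sqrt K\bm u^n-\bm u^2)/\sqrt{K+1}$, $\bm A=\bm I+(K-1)\bm e\bm e^\tr$, and $c(\bm x)=\la\bm x,\bm A\bm x\ra$. The vector
$$\bm\delta=\bm A^{-1}\bm u^n=\frac{2\sqrt K\,\bm u^n+(K-1)\bm u^2}{\sqrt K\,(K+1)}$$
has $F_{\bm\delta}(s)=\frac{K-1}{K+1}$. Take $C=c(\bm\delta)$ and $\fh=-\bm\delta-\gamma\tau\bm u^n$. Then (\ref{eq:foc}) holds with $\mu=\tau q_n$. For large $\tau$ the Lagrangian is strictly concave, so $\bm\delta$ is optimal. Also $F_{\fh}(t)\to0$ as $\tau\to\infty$.

(4) Choose a network with $q_{n-1}>q_n/K$. Let $c(\bm x)=\|\bm x\|^2+(K-1)\la\bm x,\bm u^n\ra^2$ and $C=1$. At $\fh=\bm 0$ the optima are $\pm\bm u^{n-1}$. For $\fh=\tau\bm u^n$ with $\tau\downarrow0$, the optima approach these two points, while every ordered vector is a multiple of $\bm u^n$. So is every $\bm y$ that satisfies Theorem \ref{thm:char}(2) with $\Qt=\bm Q$.
\end{proof}

We next isolate the effect of one-way links by returning to the quadratic cost. In the range below, the last term of (\ref{eq:main}), capped at $1$, has the right order in $\beta$, $s$, and $t$ simultaneously.

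\begin{proposition}[Sharpness in the Network]\label{prop:directed}
Let $c(\bm\delta)=\|\bm\delta\|^2$, $\gamma=\pm1$, $\beta\in(0,1)$, and $0<2s\le t\le1/4$. Let $\Delta$ be the supremum of $F_{\ds}(s)-F_{\fh}(t)$ over all directed networks, nonzero status quos, and budgets. Then
$$\frac{\beta\psi}{200}\le\Delta\le12\beta\psi,\qquad\text{where}\quad\psi=\min\left\{1,\sqrt{\frac{s}{(1-\beta)\min\{t,1-\beta\}}}\right\}.$$
\end{proposition}

\begin{proof}
Write $\epsilon=1-\beta$. Suppose first that $s\le\epsilon\min\{t,\epsilon\}$. We have $(\xi-1)/\sqrt\xi\le2\beta/\sqrt\epsilon$ and $t-s\ge t/2$. Since $\xi\le2/\epsilon$, we also have $1+\xi s\le3$ and $1/t+\xi\le3/\min\{t,\epsilon\}$. So the last term of (\ref{eq:main}) is at most $12\beta\psi$. In the remaining case $\psi=1$, and $\epsilon\min\{t,\epsilon\}<t/2$ forces $\beta>1/2$. The upper bound is then trivial. The networks that give the lower bound are constructed in Appendix \ref{app:example}.
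\end{proof}

\subsection{An implication for divided communities}

GGGR observe that a small optimal intervention in a homophilous network should be nearly uncorrelated with the main cut $\bm u^2$, and they suggest using this to test optimality. Theorem \ref{thm:local} gives a version of the test that needs neither reciprocity nor a small budget. Fix $\beta$ and $K$, and consider networks with two cohesive communities, so that $s_2\to0$ while $s_3$ stays bounded away from $0$. Taking $s=s_2$ and a fixed $t<s_3$ gives
$$|\rho(\ds,\bm u^2)|\le|\rho(\fh,\bm u^2)|+\frac{K-1}{K+1}+O(\sqrt{s_2}).$$
The analyst does not need to know the direction of any link. She does need some information about costs, because by Proposition \ref{prop:cost}(3) the allowance $\frac{K-1}{K+1}$ can be used in full.

\section{Conclusion}

The exact spectral ordering of optimal interventions can fail as soon as links are one-way or the budget set is not a ball. The tendency it expresses, toward local rather than global disagreement, holds on every network and at every budget, with errors controlled by the coordination motive and the curvature of the cost.

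Two quantitative questions remain. We have not determined the best absolute constants in Proposition \ref{prop:directed}. And although a malevolent planner with $K>1$ requires some distortion of $\bm Q$ in Theorem \ref{thm:char}, we do not know whether $2K-1$ is the smallest possible factor.

\appendix
\section{Networks Used in the Lower Bound of Proposition \ref{prop:directed}}\label{app:example}

We construct a network with a global principal component $\bm u$ that is far from being an eigenvector of $\bm Q$. We then choose a status quo orthogonal to $\bm u$ whose optimal intervention is correlated with $\bm u$. Put
$$\epsilon=1-\beta,\qquad m=\frac1{\epsilon t},\qquad\sigma=\frac{\psi^2\epsilon\min\{t,\epsilon\}}{40}.$$
Then $\sigma<s$, $\sigma m\le1/40$, $\sigma\le\epsilon/160$, and $\sigma\le\epsilon^2/40$. Define
$$u_3=1,\quad u_2=1+\frac{1-\sigma}m,\quad J=1-\sigma-\sigma mu_2,\quad u_1=u_2+\epsilon J,\quad M=\frac J{\sigma u_1}.$$
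These satisfy
$$1\le u_2\le1+\frac\epsilon4,\qquad\frac34\le J\le1,\qquad1\le u_1\le\frac94,\qquad\frac1{3\sigma}\le M\le\frac1\sigma.$$

\emph{The network.} There is one central agent, who attends only to herself, and there are two identical wings. A wing has three groups, with sizes proportional to $(n_1,n_2,n_3)=(M,m,1)$. For now we treat these as real numbers. A member of group $i$ spreads a fraction $r_i$ of her attention evenly over group $i+1$ of her wing, and the rest evenly over her own group. Group $4$ means the central agent. We take $r_1=1/(\epsilon M)\le3\sigma/\epsilon<1$ and $r_2=r_3=1$. Write $b_i=n_ir_i$, so that $(b_1,b_2,b_3)=(1/\epsilon,m,1)$.

Let $\mathcal K\subset\HH$ consist of the profiles that are constant on groups, opposite on the two wings, and zero at the center. This space is invariant under $\bm G$, $\bm G^\tr$, and $\bm D$, and hence under $\bm S$ and $\bm Q$. Identify its elements with triples $(x_1,x_2,x_3)$, and set $x_4=0$. Up to a common factor, which we drop,
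$$\|\bm x\|^2=\sum_in_ix_i^2,\qquad\EE(\bm x)=\sum_ib_i(x_i-x_{i+1})^2.$$
For $\bm u=(u_1,u_2,u_3)$, the numbers $b_i(u_i-u_{i+1})$ are $J$, $1-\sigma$, and $1$. Their successive increments, starting from $0$, are $\sigma n_iu_i$. Thus $\bm S\bm u=\sigma\bm u$. For nonzero $\bm x$ with $x_1=0$,
$$\EE(\bm x)=tmx_2^2+m(x_2-x_3)^2+x_3^2>t\|\bm x\|^2.$$
By the min--max principle, the other two eigenvalues of $\bm S$ on $\mathcal K$ exceed $t$.

\emph{Computing $\bm Q^{-1}\bm u$.} The vector $\bm w=\kappa\sigma\bm Q^{-1}\bm u$ maximizes $2\kappa\sigma\la\bm u,\bm f\ra-\la\bm f,\bm Q\bm f\ra$ over $\bm f\in\mathcal K$. Parametrize $\bm f$ by the differences $\alpha_i=a_i-a_{i+1}$ of its equilibrium, so that $f_i=a_{i+1}+(1+\kappa r_i)\alpha_i$. By (\ref{eq:Q1}) and $\sigma\la\bm u,\bm a\ra=\la\bm S\bm u,\bm a\ra$,
$$\la\bm f,\bm Q\bm f\ra=\kappa\sum_ib_i(1+\kappa r_i)\alpha_i^2,\qquad\sigma\la\bm u,\bm f\ra=\sum_ib_i(u_i-u_{i+1}+\kappa\sigma u_i)\alpha_i.$$
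The maximizer has $(1+\kappa r_i)\alpha_i=u_i-u_{i+1}+\kappa\sigma u_i$. Hence $w_i=(1+\kappa\sigma)u_i-(u_{i+1}-a_{i+1})$. For $i=2,3$ we have $\alpha_i=\epsilon(u_i-u_{i+1})+\beta\sigma u_i$, and so
$$\bm w=(1+\kappa\sigma)\bm u-\beta\bm z,\qquad\bm z=\big((1-\sigma)u_2-\sigma,\ 1-\sigma,\ 0\big).$$

\emph{The angle between $\bm u$ and $\bm w$.} Since $u_1-u_2^2=\epsilon J-u_2(u_2-1)\ge7\epsilon/16$,
\begin{align*}
u_2w_1-u_1w_2&=\beta\big[(1-\sigma)(u_1-u_2^2)+\sigma u_2\big]\ge\beta\epsilon/3,\\
u_1w_3-u_3w_1&=\beta z_1\ge\beta/3.
\end{align*}
Write $w_i=\kappa\sigma u_i+\epsilon z_i+(u_i-z_i)$. Here $\kappa\sigma\le\epsilon/40$, $u_1-z_1=\epsilon J+\sigma(u_2+1)$, and $0\le u_2-z_2\le\epsilon/4+\sigma$. So the $w_i$ are nonnegative, with $w_1\le3\epsilon$, $w_2\le2\epsilon$, and $w_3\le2$. The bounds on $\sigma$ now give $\|\bm w\|^2\le10\epsilon^2/\sigma$. Using $Mu_1^2=Ju_1/\sigma$, they also give $\|\bm u\|^2\le3/\sigma$. By Lagrange's identity,
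\begin{align*}
\sin^2\angle(\bm u,\bm w)&=\frac{\sum_{i<j}n_in_j(u_iw_j-u_jw_i)^2}{\|\bm u\|^2\|\bm w\|^2}\ge\frac{M\beta^2(m\epsilon^2+1)/9}{30\epsilon^2/\sigma^2}\\
&\ge\frac{\beta^2\sigma}{810}\Big(\frac1{\epsilon t}+\frac1{\epsilon^2}\Big)\ge\Big(\frac{\beta\psi}{180}\Big)^2.
\end{align*}

Replace $M$ and $m$ by nearby rationals, keep the $r_i$, and scale the group sizes to integers. By continuity we obtain an actual network with the following properties. On $\mathcal K$, the operator $\bm S$ has one eigenvalue below $s$, with eigenvector again denoted $\bm u$, and two eigenvalues above $t$. Moreover, $\sin\angle(\bm u,\bm Q^{-1}\bm u)>\beta\psi/200$.

\emph{The status quo and the budget.} Take $\mu>q_n$ so large that $\bm w'=(\mu\bm Q^{-1}+\gamma\bm I)\bm u$ also satisfies $\sin\angle(\bm u,\bm w')>\beta\psi/200$. Let $\bm\delta$ be the component of $\bm u$ orthogonal to $\bm w'$, and put
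$$C=\|\bm\delta\|^2,\qquad\fh=-\gamma(\mu\bm Q^{-1}+\gamma\bm I)\bm\delta\ne\bm 0.$$
Then (\ref{eq:foc}) holds with $\bm p=\bm\delta$, and the Lagrangian is strictly concave. So $\bm\delta$ is the unique optimal intervention. If $\gamma=1$, then $\|\fh\|>\|\bm\delta\|$, so consensus is not affordable.

Finally, $\fh\in\mathcal K$ and $\la\fh,\bm u\ra=-\gamma\la\bm\delta,\bm w'\ra=0$, so $F_{\fh}(t)=0$. On the other hand,
$$F_{\bm\delta}(s)\ge\rho(\bm\delta,\bm u)=\sin\angle(\bm u,\bm w')>\frac{\beta\psi}{200}.$$
This completes the proof of Proposition \ref{prop:directed}.\qed

\end{document}
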